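\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\fP{\mathfrak P}
\def\rd{\operatorname{rd}}
\def\Cl{\operatorname{Cl}}
\def\Gal{\operatorname{Gal}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{\sc Class field towers, the sharpness of Bach's bound, and the least prime ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bach proved under the Generalized Riemann Hypothesis that the class group of a
number field of discriminant $\Delta$ is generated by the prime ideals of norm
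$O(\log^2|\Delta|)$. We show unconditionally that the exponent $2$ cannot be
lowered: for all large $x$ there is a field with $\log|\Delta|\le x$ whose class
group is not generated by the prime ideals of norm at most
$$
c\,(x\log\log x/\log x)^2 .
$$
Exponents arbitrarily close to $2$ occur in infinite unramified towers, and the
quotient of the class group by the small primes can have very large rank.

We also show that for some $\eta>0$ there are infinitely many number fields with
no prime ideal at all of norm less than $(\log|\Delta|)^{1+\eta}$.
\end{abstract}

\tableofcontents

\section{Statement of results}

In this paper we construct number fields that are unusually short of small prime
ideals. We determine the optimal exponent in Bach's bound for generators of the
class group, and we give a lower bound with exponent greater than one for the
least norm of a prime ideal. None of the constructions uses an unproved
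hypothesis.

\subsection{Generators of the class group}

For a number field $K$, let $\Delta_K$ be the absolute value of the discriminant,
$\rd(K):=\Delta_K^{1/[K:\Q]}$ the root discriminant, $\Cl_K$ the class group and
$h_K$ the class number. Write $N$ for the absolute norm. Let $T_K$ be the least
positive integer such that the prime ideals $\fp$ with $N\fp\le T_K$ generate
$\Cl_K$.

Minkowski's theorem gives $T_K\le\sqrt{\Delta_K}$. In 1990, Bach~\cite{Bach}
proved that
\begin{equation}\label{eq:bach}
T_K\le 12\,(\log\Delta_K)^2
\end{equation}
under the \emph{Generalized Riemann Hypothesis} (GRH). This bound underlies the
standard algorithms for computing class groups and units. Greni\'e and Molteni
reduced the constant to $4.01$ in~\cite{GM1} and to slightly less than $4$
in~\cite{GM2}, where they remark that its true value is probably much smaller.

The exponent in \eqref{eq:bach} has never been improved for general $K$, nor has
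it been shown to be necessary. Belabas, Diaz y Diaz and Friedman~\cite{BDF} found
that $T_K$ is far below Bach's bound in practice, and suggested that it may be
$O((\log\Delta_K)^{1+\varepsilon})$ on average. To our knowledge, all earlier
lower bounds have the form $(\log\Delta_K)^{1+o(1)}$, which is what one gets from
quadratic fields in which the small primes are inert. Our first theorem closes
the gap between the exponents $1$ and $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every sufficiently large $x$,
some Galois extension $K/\Q$ satisfies
$$
\log\Delta_K\le x\qquad\text{and}\qquad
T_K\ge c\Big(\frac{x\log\log x}{\log x}\Big)^2 .
$$
Consequently, under GRH,
$$
\limsup_{\Delta_K\to\infty}\frac{\log T_K}{\log\log\Delta_K}=2 .
$$
\end{theorem}

The best forms of \eqref{eq:bach} have smaller constants when the root
discriminant is small (see~\cite{GM1}). However, no exponent below $2$ is valid
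for all families of bounded root discriminant.

\begin{theorem}\label{thm:tower}
There is an absolute constant $C$ such that, for every sufficiently large $B$,
there is an infinite tower $K_1\subsetneq K_2\subsetneq\cdots$ of unramified
extensions with
$$
\rd(K_j)\le B\qquad\text{and}\qquad
T_{K_j}\ge(\log\Delta_{K_j})^{2-C/\log B}\qquad(j\ge1).
$$
\end{theorem}

In these two theorems the obstruction is one quadratic character. The next result
shows that the small primes can miss much more.

\begin{theorem}\label{thm:rank}
Let $r\ge2$ and $k\ge1$ be integers, and let $y\ge2$. There is a number field $K$
with
$$
\log\Delta_K\ll_r\sqrt y\,(\log y+k\log 2k)
$$
such that the quotient of $\Cl_K$ by the classes of the prime ideals of norm at
most $y$ maps onto $(\Z/r\Z)^k$.
\end{theorem}

\begin{remarks}
For fixed $r$ and $0<\theta<2$, Theorem~\ref{thm:rank} gives fields with
$\log\Delta_K\le x$ in which the primes of norm at most $x^\theta$ leave a
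quotient of rank $\gg x^{1-\theta/2}/\log x$. The case $r=3$ shows that the
exponent $2$ is also needed to generate the subgroup of squares, which is
considered in~\cite{GM2}.

The closest earlier work is that of Fiori~\cite{Fiori}, who used Hilbert class
fields of imaginary quadratic fields to show that the least completely split
prime can have size $(\log\Delta)^{2+o(1)}$; see also Sardari~\cite{Sardari}.
Theorem~\ref{thm:main} comes from combining Fiori's fields with genus theory. The
two results are compared in \S\ref{sec:fiori}.
\end{remarks}

\subsection{The least prime ideal}

Let $q_K$ be the least norm of a prime ideal of $K$. Under GRH, the effective
prime ideal theorem of Lagarias and Odlyzko~\cite{LO} gives
$q_K\le(\log\Delta_K)^{2+o(1)}$. In the other direction, one can remove the prime
ideals of norm below $y$ by imposing a congruence condition for each $p<y$ on a
defining polynomial (see Lemma~\ref{lem:delete}). This gives
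$q_K\ge(\log\Delta_K)^{1-o(1)}$, and we know of no earlier construction with
exponent greater than $1$. The fields of Fiori and of Theorem~\ref{thm:main} do
not help, since they have many small primes of degree two.

\begin{theorem}\label{thm:least}
There is an absolute constant $\eta>0$ such that
$$
q_K\ge(\log\Delta_K)^{1+\eta}
$$
for infinitely many number fields $K$.
\end{theorem}

The proof (see \S\ref{sec:least}) has three steps. We begin with the Hilbert class
field $H$ of a CM extension of a totally real field $F$ of large degree $m$. Up to
factors $e^{O(m)}$, the degree of $H$ is $\sqrt y$, and at most $\sqrt y$ primes
of $F$ lie below primes of $H$ of norm less than $y$. Removing these by
congruences would give $\log\Delta\approx y$, which is no gain.

We therefore enlarge $H$ first. It contains many biquadratic extensions of $F$,
and we embed $s$ of them in quaternion extensions. Each embedding at most doubles
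the degree. Since the quaternion group has only one involution, each also disposes
of three quarters of the unwanted primes. The net saving is $2^s$.

Finally, we take $F$ in a class field tower where so many rational primes split
that $2^s$ outweighs the factors $e^{O(m)}$. Such towers come from the method of
Hajir, Maire and Ramakrishna~\cite{HMR}. The idea of playing a factor $2$ for each
split prime against the root discriminant is taken from OpenAI's disproof of the
unit distance conjecture~\cite{OpenAI}.

\section{Proof of Theorem~\ref{thm:main}}

We use the following standard facts freely. One has $\rd(LL')\le\rd(L)\rd(L')$,
with equality if the discriminants are coprime. An extension is unramified at all
finite primes if and only if it preserves the root discriminant. Every ideal class
of $L$ contains an integral ideal of norm at most $\sqrt{\Delta_L}$, and hence
\begin{equation}\label{eq:rankin}
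h_L\le\Delta_L^{\sigma/2}\zeta_L(\sigma)\qquad(\sigma>1).
\end{equation}

In this section and in \S\S\ref{sec:tower} and~\ref{sec:least}, $F$ is a totally
real field of degree $m$, and $d\equiv3\pmod4$ is a positive squarefree integer
coprime to $\Delta_F$. We put $E:=F(\sqrt{-d})$ and let $H$ be the Hilbert class
field of $E$. Then $\cO_E=\cO_F[(1+\sqrt{-d})/2]$, and
$$
[H:\Q]=2mh_E,\qquad \rd(H)=\rd(E)=\rd(F)\sqrt d .
$$
For $F=\Q$ and completely split primes, the first lemma is Fiori's observation.

\begin{lemma}\label{lem:gap}
Every prime $\fP$ of $H$ with $N\fP<(d/4)^m$ has even residue degree over $F$.
\end{lemma}

\begin{proof}
By class field theory, $N_{H/E}\fP$ is principal. Let
$\alpha=u+v(1+\sqrt{-d})/2$ generate it, with $u,v\in\cO_F$. Taking the product
over the real embeddings $\tau$ of $F$, we have
$$
N\fP=\prod_\tau\tau\big((u+v/2)^2+dv^2/4\big)\ge(d/4)^m\,N_{F/\Q}(v)^2 .
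$$
This forces $v=0$. Thus $N_{H/F}\fP=(u)^2$ is an even power of the prime of $F$
below $\fP$.
\end{proof}

\begin{lemma}\label{lem:genus}
Suppose that $\gcd(65,d\Delta_F)=1$, and put $K:=H(\sqrt{65})$. Then
$$
[K:\Q]=4mh_E,\qquad\rd(K)=\rd(F)\sqrt{65d},
$$
and $K(\sqrt5)/K$ is an unramified quadratic extension in which every prime of
norm less than $(d/4)^m$ splits. In particular, $T_K\ge(d/4)^m$.
\end{lemma}

\begin{proof}
As $5$ and $13$ are unramified in $H$, none of $5,13,65$ is a square in $H$. This
gives the degree and root discriminant of $K$, and shows that
$K':=K(\sqrt5)=K(\sqrt{13})$ is quadratic over $K$.

Let $\fP$ be a prime of $K$ above $p$, and choose $e\in\{5,13\}$ with $e\ne p$.
Since $e\equiv1\pmod4$, the root $\sqrt e$ lies in the unramified quadratic
extension $\Q_{p^2}$ of $\Q_p$. Hence $\fP$ is unramified in $K'$. If
$N\fP<(d/4)^m$, then $\fP$ has even residue degree over $\Q$ by
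Lemma~\ref{lem:gap}. So $K_\fP\supset\Q_{p^2}$, and $\fP$ splits in $K'$.

The field $K$ has no real places. Thus $K'/K$ corresponds to a subgroup of index
two in $\Cl_K$, and this subgroup contains every prime of norm less than
$(d/4)^m$.
\end{proof}

We also need small class numbers. Results of the following kind go back to
Chowla~\cite{Chowla}; we prove the version that we use.

\begin{lemma}\label{lem:smallh}
For every large $X$ there is a squarefree $d\in(X/2,X]$ with $d\equiv3\pmod8$ and
$\gcd(d,65)=1$ such that the class number $h(-d)$ of $\Q(\sqrt{-d})$ satisfies
$h(-d)\ll\sqrt X/\log\log X$.
\end{lemma}

\begin{proof}
Put $z:=\frac18\log X$ and $V:=4\prod_{p\le z}p$, so that
$V\le4^{z+1}\le X^{1/5}$. Choose $a$ modulo $V$ with $a\equiv3\pmod8$ and with
$-a$ a quadratic nonresidue of every odd $p\le z$. Let $\cD$ be the set of
squarefree $d\in(X/2,X]$ with $d\equiv a\pmod V$. No prime $p\le z$ divides an
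integer in this progression, so
$$
|\cD|\ge\frac X{2V}-1-\sum_{z<p\le\sqrt X}\Big(\frac X{2Vp^2}+1\Big)\ge\frac X{3V}.
$$

For $d\in\cD$, count reduced forms: $h(-d)$ is at most the number of integer
triples $(u,v,w)$ with $v^2-4uw=-d$, $1\le u\le\sqrt X$ and $|v|\le u$. Since $-d$
is not a square modulo $4p$ for any $p\le z$, we have $\gcd(u,V)=1$. Given $u$,
there are at most $3u$ choices of $v$. Given $u$ and $v$, the integer $d$ is
determined modulo $uV$, so there are at most $2X/(uV)$ choices of $d$. By Mertens'
theorem,
$$
\sum_{d\in\cD}h(-d)\le\frac{6X}V\,\#\{u\le\sqrt X:\gcd(u,V)=1\}
\ll\frac XV\cdot\frac{\sqrt X}{\log z}.
$$
Dividing by $|\cD|$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X:=(c_1x\log\log x/\log x)^2$, where $c_1>0$ is a small constant, so that
$x\le X\le x^2$ for large $x$. Take $d$ from Lemma~\ref{lem:smallh} and apply
Lemma~\ref{lem:genus} with $F=\Q$. The field $K$ is Galois over $\Q$, and
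$$
\log\Delta_K=2h(-d)\log(65d)\ll\frac{\sqrt X\log X}{\log\log X}\ll c_1x ,
$$
with absolute implied constants. Hence $\log\Delta_K\le x$ if $c_1$ is small
enough, while $T_K\ge d/4\ge X/8$. The last assertion of the theorem follows on
combining this with \eqref{eq:bach}.
\end{proof}

\section{Proof of Theorem~\ref{thm:tower}}\label{sec:tower}

\subsection{Some technical lemmas}

The first lemma is an instance of the method of~\cite{HMR}, used as
in~\cite{OpenAI}. Part $(ii)$ is needed only in \S\ref{sec:least}.

\begin{lemma}\label{lem:GS}
There is an infinite tower $F_1\subsetneq F_2\subsetneq\cdots$ of totally real
fields, all with the same root discriminant $\delta$, such that
\begin{itemize}
\item[$(i)$] every prime dividing $\Delta_{F_j}$ is congruent to $1$ modulo $4$ and
exceeds $13$;
\item[$(ii)$] there are distinct primes $p_1,\dots,p_k\equiv1\pmod4$ that split
completely in every $F_j$, where $2^{k/6}\ge2000\,\delta^4$.
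\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_t$ be the first $t$ primes above $13$ that are congruent to
$1$ modulo $4$. Put $F_1:=\Q(\sqrt{\ell_1\cdots\ell_t})$ and $\delta:=\rd(F_1)$, so
that $\log\delta\ll t\log t$. Let $\Gamma$ be the Galois group of the maximal
pro-$2$ extension of $F_1$ that is unramified at all places, finite and infinite,
and let $g$ be its minimal number of generators. This extension contains every
$\sqrt{\ell_i}$, so $g\ge t-1$.

We use two classical theorems (see~\cite[\S\S3.9, 10.7]{NSW}). By Shafarevich's
bound, $\Gamma$ has a presentation with $g$ generators and at most $g+2$
relations. By the Golod--Shafarevich inequality, a pro-$2$ group with minimal
number of generators $g\ge1$ and at most $g^2/4$ relations is infinite.

Put $k:=\lfloor t^2/10\rfloor$, and let $F'$ be the fixed field of the Frattini
subgroup of $\Gamma$, a finite extension of $F_1$. Choose $k$ primes $p_i$ that
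split completely in $F'(\sqrt{-1})$. The Frobenius elements of the $2k$ primes of
$F_1$ above them lie in the Frattini subgroup. The quotient of $\Gamma$ by their
closed normal closure therefore still needs $g$ generators, and it has at most
$g+2+2k$ relations. For large $t$ we have $g+2+2k\le g^2/4$ and
$2^{k/6}\ge2000\,\delta^4$. The quotient is then infinite, and we take the $F_j$ to
be finite layers of the corresponding extension.
\end{proof}

We fix this tower from now on.

\begin{lemma}\label{lem:zeta}
If $F=F_j$ has degree $m$, then
\begin{equation}\label{eq:zeta}
(\sigma-1)\zeta_F(\sigma)\le2(2\sqrt\delta)^m\qquad(1<\sigma\le2).
\end{equation}
Moreover, if $m$ is sufficiently large in terms of $d$, then
\begin{equation}\label{eq:hE}
h_E\le(7\delta^3\sqrt d)^m .
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
\Lambda(\sigma):=\sigma(\sigma-1)\Delta_F^{\sigma/2}
\big(\pi^{-\sigma/2}\Gamma(\sigma/2)\big)^m\zeta_F(\sigma).
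$$
For $\sigma>1$ one has
$\Lambda'(\sigma)/\Lambda(\sigma)=\sum_\varrho\Re\,(\sigma-\varrho)^{-1}>0$, the
sum being over the nontrivial zeros of $\zeta_F$ (see~\cite[Lemma~1]{Stark}). Thus
$\Lambda(\sigma)\le\Lambda(2)$ for $1<\sigma\le2$. In this range
$\pi^{-\sigma/2}\Gamma(\sigma/2)\ge\pi^{-1}$, and $\zeta_F(2)\le2^m$. This gives
\eqref{eq:zeta}.

Now use \eqref{eq:rankin} with $\sigma=1+1/\log d$. Since
$\Delta_E^{1/2}=(\delta\sqrt d)^m$ and $\zeta_E(\sigma)\le\zeta_F(\sigma)^2$, we get
$$
h_E\le(\delta^2\sqrt{ed})^m\cdot4(\log d)^2(4\delta)^m .
$$
As $4\sqrt e<7$, this implies \eqref{eq:hE}.
\end{proof}

\subsection{Construction of the tower}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
For large $B$, choose a prime $d\equiv3\pmod4$ with
$$
B^2/(130\delta^2)\le d\le B^2/(65\delta^2).
$$
Then $d\ge B$. By Lemma~\ref{lem:GS}$(i)$ we may apply Lemma~\ref{lem:genus} to
each $F=F_j$; call the resulting field $K_j$. The Hilbert class field of
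$F_j(\sqrt{-d})$ lies in that of $F_{j+1}(\sqrt{-d})$, so $K_j\subset K_{j+1}$.
These fields are totally complex and all have root discriminant
$\delta\sqrt{65d}\le B$, so the tower is unramified. Their degrees tend to
infinity.

For large $m=[F_j:\Q]$, the bound \eqref{eq:hE} gives
$$
\log\Delta_{K_j}=4mh_E\log(\delta\sqrt{65d})\le(8\delta^3\sqrt d)^m,
$$
whereas $T_{K_j}\ge(d/4)^m$. Hence $T_{K_j}\ge(\log\Delta_{K_j})^\theta$ with
$$
\theta:=\frac{\log(d/4)}{\log(8\delta^3\sqrt d)}
=2-\frac{\log(256\,\delta^6)}{\log(8\delta^3\sqrt d)}
\ge2-\frac{2\log(256\,\delta^6)}{\log B}.
$$
We finish by discarding the first few terms and any repetitions.
\end{proof}

\section{Proof of Theorem~\ref{thm:rank}}

Let $f:=3^j$, where $j\ge1$ is least with $f^2>y$; then $f\le3\sqrt y$. Let $R$ be
the ring class field of the order $\Z[fi]$. It is abelian over $\Q(i)$, of degree
$2f/3$ and of conductor dividing $f$. An integral ideal of $\Z[i]$ prime to $3$ has
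trivial Artin symbol in $R$ exactly when it has a generator in $\Z[fi]$
(see~\cite[\S\S7, 9]{Cox}).

\bigskip\textit{Step 1}.
If $\fP$ is a prime of $R$ with $N\fP\le y$, then $N_{R/\Q(i)}\fP$ is generated by
a rational integer. This is clear when $\fP\mid3$, as $3$ is inert in $\Q(i)$.
Otherwise the ideal has a generator $a+bfi$ with $a,b\in\Z$, and
$a^2+b^2f^2=N\fP<f^2$ forces $b=0$. In particular, $\fP$ does not lie above a
rational prime that splits in $\Q(i)$.

\bigskip\textit{Step 2}.
Let $\ell_0,\dots,\ell_k$ be the first $k+1$ primes congruent to $1$ modulo $4r$,
so that $\log\ell_\nu\ll_r\log2k$. For each $\nu$, choose a Gaussian prime
$\lambda_\nu\mid\ell_\nu$ and a character $\psi_\nu$ of $(\Z[i]/\lambda_\nu)^*$ of
order $r$. Since $\psi_\nu(-1)=1$, the formula
$$
\xi_\nu\big((\alpha)\big):=\psi_\nu(\alpha)\,\psi_\nu(\overline\alpha)^{-1}
$$
defines a ray class character of $\Q(i)$ modulo $\ell_\nu$. It is trivial on ideals
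generated by rational integers prime to $\ell_\nu$. Its components at $\lambda_\nu$
and $\overline\lambda_\nu$ both have order $r$. So it defines a cyclic extension
$L_\nu/\Q(i)$ of degree $r$ that is totally ramified at these two primes and
unramified elsewhere.

Put $K':=RL_0\cdots L_k$. The characters $\xi_\nu$ identify $\Gal(K'/R)$ with
$\mu_r^{k+1}$, where $\mu_r$ is the group of $r$th roots of unity. The inertia
group at each prime above $\ell_\nu$ is the $\nu$th factor, and no other primes
ramify in $K'/R$. Let $K$ be the fixed field of
$$
G:=\{(z_0,\dots,z_k)\in\mu_r^{k+1}:z_0\cdots z_k=1\}\cong(\Z/r\Z)^k .
$$
As $G$ meets every inertia group trivially, $K'/K$ is unramified.

\bigskip\textit{Step 3}.
By Step 1, a prime $\fP$ of $R$ with $N\fP\le y$ is unramified in $K'$, and
$\xi_\nu(N_{R/\Q(i)}\fP)=1$ for all $\nu$. Hence $\fP$ splits completely in $K'$.
So every prime of $K$ of norm at most $y$ splits completely in $K'$, and lies in
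the kernel of the surjective Artin map $\Cl_K\to G$.

Finally, $K/\Q(i)$ is abelian, of degree at most $rf$ and of conductor dividing
$f\ell_0\cdots\ell_k$. The conductor--discriminant formula gives
$$
\log\Delta_K\le2rf\log(2f\ell_0\cdots\ell_k)\ll_r\sqrt y\,(\log y+k\log2k),
$$
which proves the theorem.\qed

\section{Proof of Theorem~\ref{thm:least}}\label{sec:least}

Take $\delta$ and $p_1,\dots,p_k$ from Lemma~\ref{lem:GS}, and put
$P:=p_1\cdots p_k$. Fix $d:=P\ell$, where $\ell\equiv3\pmod4$ is a prime so large
that $d/4\ge(\delta P)^4$. Then $d\equiv3\pmod4$ is squarefree and coprime to every
$\Delta_{F_j}$. Let $F=F_j$ have large degree $m$, and put
$$
y:=(d/4)^m .
$$
Let $S$ be the set of the $km$ primes of $F$ dividing $P$. Implied constants in
this section may depend on $\delta,k,d$, but not on $m$.

\subsection{Removing primes by congruences}

\begin{lemma}\label{lem:delete}
Let $Y\ge4$, and let $\mathcal R$ be a set of rational primes less than $Y$. There
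is a number field $L'$ of degree $n:=\lceil\log_2Y\rceil$ in which every
$p\in\mathcal R$ is inert, and such that
$$
\log\rd(L')\ll(|\mathcal R|+1)(\log Y)^2 .
$$
\end{lemma}

\begin{proof}
Let $U$ be the product of the primes in $\mathcal R\cup\{2\}$. By the Chinese
remainder theorem, there is a monic polynomial of degree $n$ with integer
coefficients in $[0,U)$ that is irreducible modulo each of these primes. Let $L'$
be generated by one of its roots. The primes of $\mathcal R$ are inert in $L'$. All
the roots have modulus at most $U$, so $\Delta_{L'}\le(2U)^{n(n-1)}$.
\end{proof}

\subsection{Quaternion extensions}

Let $Q_8$ denote the quaternion group of order eight. We use Witt's
criterion~\cite{Witt}: a biquadratic extension $F(\sqrt a,\sqrt b)$ lies in a
Galois extension of $F$ with group $Q_8$ if and only if
$$
(a,b)\,(a,-1)\,(b,-1)=1
$$
in the Brauer group of $F$. By the Hasse principle, this can be checked with
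Hilbert symbols at each place.

\begin{lemma}\label{lem:quat}
There is an integer $s$ with
\begin{equation}\label{eq:s}
0\le s\le km/6,\qquad 2^{-s}\le2\big(2^{-k/6}\sqrt{32\delta}\,\big)^m,
\end{equation}
and there are $Q_8$-extensions $L_1,\dots,L_s$ of $F$, with biquadratic
subextensions $M_1,\dots,M_s$, such that
\begin{itemize}
\item[$(i)$] $M:=M_1\cdots M_s$ is totally real, has degree $4^s$ over $F$, is
unramified over $F$ outside $S$, and is contained in $H$;
\item[$(ii)$] $\rd(L_i)\ll1$, and $O(m)$ primes of $F$ ramify in $L_i$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1}.
Let $W\subset F^*/F^{*2}$ be the $\F_2$-space of classes that are squares at all
places dividing $2\infty$ and have even valuation at all primes outside $S$. Let
$\mathcal C$ be the ray class group of $F$ modulo $8\infty$, and write
$|\mathcal C/\mathcal C^2|=2^\rho$. By \eqref{eq:rankin} with $\sigma=2$,
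$$
2^\rho\le16^mh_F\le(32\delta)^m .
$$

Suppose that $(v_\fq)\in\F_2^S$ lies in the kernel of the natural map to
$\mathcal C/\mathcal C^2$. Then $\prod\fq^{v_\fq}=(a)\mathfrak c^2$ for some ideal
$\mathfrak c$ and some totally positive $a\equiv1\pmod8$. Such an $a$ is a square
at the places above $2$. So it defines an element of $W$ whose valuations on $S$
have the parities $v_\fq$. Therefore $\dim W\ge km-\rho$.

\bigskip\textit{Step 2}.
Fix $S_0\subset S$ with $|S_0|=\lfloor km/3\rfloor$. Let $W_0$ consist of the
elements of $W$ that are local squares at every $\fq\in S_0$. Each such $\fq$
imposes at most two linear conditions, so
$$
\dim W_0\ge km-\rho-2|S_0|\ge|S_0|-\rho .
$$
For $a\in W_0$, let $W_a$ consist of the $b\in W$ with $(a,b)_\fq=1$ for all
$\fq\in S$. This is one linear condition for each $\fq$, and it is vacuous for
$\fq\in S_0$. Hence $\dim W_a\ge|S_0|-\rho$ as well.

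Put $s:=\lfloor(|S_0|-\rho)/2\rfloor$. Then $s\ge km/6-\rho/2-1$, and \eqref{eq:s}
follows from the bound for $\rho$ and Lemma~\ref{lem:GS}$(ii)$. The dimension
bounds allow us to choose in turn $a_i\in W_0$ and $b_i\in W_{a_i}$, for
$1\le i\le s$, each outside the span of all the earlier choices. Put
$M_i:=F(\sqrt{a_i},\sqrt{b_i})$.

The first three claims of $(i)$ are now clear. The primes of $S$ are odd and ramify
in $E$, so the $a_i$ and $b_i$ have even valuation at the primes of $E$ above $S$.
Thus $EM/E$ is abelian and unramified, and $M\subset H$.

\bigskip\textit{Step 3}.
We check Witt's criterion for $(a,b)=(a_i,b_i)$. At places dividing $2\infty$, both
$a$ and $b$ are squares. At odd primes outside $S$, both have even valuation, so
all three symbols are trivial. At $\fq\in S$, the element $-1$ is a local square
and $(a,b)_\fq=1$. So there is a $Q_8$-extension $M_i(\sqrt\gamma)$ of $F$.

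For any $c\in F^*$, the field $M_i(\sqrt{c\gamma})$ is again a $Q_8$-extension. It
is obtained by twisting with the quadratic character of $c$, regarded as taking
values in the centre of $Q_8$. We choose $c$ so as to limit the ramification.

A prime $\fp\nmid2P$ of $F$ is unramified in $M_i$. Since $M_i(\sqrt\gamma)/F$ is
Galois, the valuations of $\gamma$ at the primes above $\fp$ all have the same
parity. Let $\fa$ be the product of those $\fp\nmid2P$ for which they are odd.
Choose an integral ideal $\fb$ with $N\fb\le\sqrt{\Delta_F}$ and $\fa\fb=(c)$, and
put $L_i:=M_i(\sqrt{c\gamma})$. Then $L_i/F$ is unramified outside $2P\fb$, an
ideal with $O(m)$ prime factors.

At a prime $\fP$ of $L_i$ with ramification index $e$ over $F$, the exponent of the
different is at most $e-1+v_\fP(e)$ (see~\cite[Ch.~III, \S6]{Serre}). As $e\mid8$,
the different of $L_i/F$ divides $16P\fb$. Hence $\rd(L_i)\le16P\delta^{3/2}$,
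which proves $(ii)$.
\end{proof}

\subsection{The primes that split in $M$}

\begin{lemma}\label{lem:count}
The number of primes $\fp$ of $F$ with $N\fp\le\sqrt y$ that split completely in
$M$ is $O\big(4^{-s}(8\sqrt\delta)^m\sqrt y\big)$.
\end{lemma}

\begin{proof}
Let $\chi$ run over the $4^s$ primitive Hecke characters attached to $M/F$. They
are real, and they are trivial at the infinite places. Their ramification is tame,
so each conductor $\mathfrak f_\chi$ divides $P$. Thus
$$
\Delta_FN\mathfrak f_\chi\le A:=(\delta P)^m,\qquad 4^s\le A\le y^{1/4}.
$$
For an integral ideal $\fa$, the characters with $\chi(\fa)\ne0$ form a group, on
which $\chi\mapsto\chi(\fa)$ is a homomorphism. Hence $\sum_\chi\chi(\fa)\ge0$.
This sum equals $4^s$ when $\fa$ is a prime that splits completely in $M$.

For $u>0$ put
$$
w(u):=\frac1{2\pi i}\int_{\Re z=2}\frac{u^{-z}\,dz}{z(1+z)^{m+1}}
=\int_0^{\max\{0,\log(1/u)\}}\frac{t^me^{-t}}{m!}\,dt .
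$$
Then $w\ge0$. The last integrand is a probability density with mean $m+1$, so
$w(u)\ge\frac12$ for $u\le e^{-2m-2}$ by Markov's inequality. With
$Z:=e^{2m+2}\sqrt y$, the number to be estimated is therefore at most
$2\cdot4^{-s}\sum_\chi I_\chi$, where
$$
I_\chi:=\sum_\fa\chi(\fa)\,w(N\fa/Z)
=\frac1{2\pi i}\int_{\Re z=2}\frac{L(z,\chi)Z^z\,dz}{z(1+z)^{m+1}} .
$$

On the line $\Re z=-\frac12$ we have $|1+z|=|z|$ and
$|\Gamma((1-z)/2)|=|z/2|\,|\Gamma(z/2)|$. The functional equation gives
$$
|L(z,\chi)|=\Delta_FN\mathfrak f_\chi\Big(\frac{|z|}{2\pi}\Big)^m|L(1-z,\chi)|
\le A\Big(\frac{\zeta(3/2)|z|}{2\pi}\Big)^m\le A|z|^m .
$$
By the Phragm\'en--Lindel\"of principle we may move the contour to this line. There
is no pole at $z=0$, since $m\ge2$ implies $L(0,\chi)=0$. The new integral has
modulus at most
$$
\frac{AZ^{-1/2}}{2\pi}\int_{-\infty}^\infty\frac{dt}{\frac14+t^2}=AZ^{-1/2}\le1 .
$$
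Only the trivial character has a pole at $z=1$. By \eqref{eq:zeta}, it contributes
at most
$$
2(2\sqrt\delta)^m\,2^{-m-1}Z=e^2(e^2\sqrt\delta)^m\sqrt y .
$$
The lemma follows, as $e^2<8$ and $4^{-s}\sqrt y\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:least}}

\begin{proof}
Put $L:=HL_1\cdots L_s$. Each $L_i$ is quadratic over a subfield of $H$, so
Lemma~\ref{lem:quat} gives
\begin{equation}\label{eq:L}
[L:\Q]\le2mh_E\,2^s,\qquad\log\rd(L)\ll m .
\end{equation}

Let $\cB$ be the set of primes of $F$ that lie below a prime of $L$ of norm less
than $y$. By Lemma~\ref{lem:gap}, every $\fp\in\cB$ has $N\fp<\sqrt y$. At most
$O(m^2)$ primes ramify in some $L_i$. Suppose that $\fp\in\cB$ is not one of them,
and that it does not split completely in $M$. Then its Frobenius element in some
$\Gal(L_i/F)\cong Q_8$ is not central, and so has order four. Therefore
$N\fp<y^{1/4}$. There are at most $my^{1/4}\le m\,4^{-s}\sqrt y$ such primes.
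Together with Lemma~\ref{lem:count}, this shows that
\begin{equation}\label{eq:B}
|\cB|+1\ll4^{-s}(8\sqrt\delta)^m\sqrt y .
\end{equation}

Apply Lemma~\ref{lem:delete} with $Y=y$ and with $\mathcal R$ the set of rational
primes below $\cB$, and put $K:=LL'$. A prime of $K$ above $p\in\mathcal R$ has
norm at least $p^n\ge y$. Any other prime of $K$ lies above a prime of $L$ of norm
at least $y$. Thus
$$
q_K\ge y .
$$

Since $\log y\ll m$, it follows from \eqref{eq:L} that
$$
\log\Delta_K\le n\,[L:\Q]\big(\log\rd(L)+\log\rd(L')\big)
\ll m^4\,h_E\,2^s\,(|\cB|+1).
$$
By \eqref{eq:hE} we have $h_E\le(14\delta^3)^m\sqrt y$. Inserting this,
\eqref{eq:B} and \eqref{eq:s}, we obtain
$$
\log\Delta_K\ll m^4\,(112\,\delta^{7/2})^m\,2^{-s}y
\ll m^4\big(634\,\delta^4\,2^{-k/6}\big)^my\le m^4\,3^{-m}y,
$$
where the last step uses Lemma~\ref{lem:GS}$(ii)$. For all large $m$, then,
$$
\log\Delta_K\le2^{-m}y=y^{1-\eta},\qquad\text{where}\quad
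\eta:=\frac{\log2}{\log(d/4)} .
$$
So $q_K\ge y\ge(\log\Delta_K)^{1+\eta}$. As $m\to\infty$ we have $q_K\to\infty$,
and we get infinitely many fields.
\end{proof}

\section{Connection with Fiori's result}\label{sec:fiori}

Fiori~\cite{Fiori} proved that there are infinitely many Galois extensions $L/\Q$
whose least completely split prime is
$$
\gg\Big(\frac{\log\Delta_L\,\log\log\log\Delta_L}{\log\log\Delta_L}\Big)^2 .
$$
This shows that the exponent $2$ is needed in the conditional Chebotarev theorem
of~\cite{LO}. In his examples the root discriminant tends to infinity, and the
primes sought form a set whose density $1/[L:\Q]$ tends to zero. Our fields show
that neither feature is essential.

\begin{corollary}
For every $\varepsilon>0$ there are infinitely many number fields $K$, of bounded
root discriminant, such that
\begin{itemize}
\item[$(i)$] $K$ has no prime of degree one with norm less than
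$(\log\Delta_K)^{2-\varepsilon}$;
\item[$(ii)$] some quadratic character of $\Cl_K$ equals $1$ at every prime of norm
less than $(\log\Delta_K)^{2-\varepsilon}$, and is not the trivial character.
\end{itemize}
\end{corollary}

\begin{proof}
Take the fields constructed in the proof of Theorem~\ref{thm:tower} with $B$ large,
so that $(d/4)^m\ge(\log\Delta_K)^{2-\varepsilon}$. Then $(i)$ follows from
Lemma~\ref{lem:gap} and $(ii)$ from Lemma~\ref{lem:genus}.
\end{proof}

Part $(ii)$ says that the conditional bound $O(\log^2)$ for the least quadratic
nonresidue, in its uniform version over number fields~\cite{Bach}, has the right
exponent.

\begin{remarks}
Three questions remain open. First, Theorem~\ref{thm:main} falls short of
\eqref{eq:bach} by a factor of order
$(\log\log\Delta_K/\log\log\log\Delta_K)^2$. Second, all of our fields are totally
complex and of unbounded degree, so we obtain nothing for a fixed degree or for
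fields with a real place. Third, we have not determined the true exponent for
$q_K$; under GRH it lies in $[1+\eta,2]$.
\end{remarks}

\end{document}
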